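\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Abhyankar Jung theorem for associated graded rings]{A short proof of the Abhyankar Jung theorem for associated graded rings of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky proved that in a finite extension of function fields of characteristic zero, the extension of associated graded rings along a valuation becomes finite and free after blowing up. We give a short proof, which obtains a basis from a trace computation and unique factorization. It uses neither local monomialization nor the classical Abhyankar Jung theorem. It also shows that the conclusion holds for every factorial local ring which is dominated by the valuation and contains a certain finite set.
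\end{abstract}

\maketitle

\section{Introduction}

Let $K^*$ be a finite extension of a field $K$, and let $\nu^*$ be a valuation of $K^*$ with restriction $\nu$ to $K$. Write $e=[\Gamma_{\nu^*}:\Gamma_\nu]$ for the index of the value groups and $f$ for the degree of the residue field extension. A local ring $R$ of $K$ dominated by $\nu$ determines a local ring $S$ of $K^*$: take the integral closure of $R$ in $K^*$ and localize at the center of $\nu^*$. The letter $S$ will always have this meaning. We are concerned with the inclusion
$$
\gr_\nu(R)\rightarrow \gr_{\nu^*}(S)
$$
of Teissier's associated graded rings \cite{T}. Definitions are recalled in Section \ref{SecNot}.

This inclusion can fail to be finite even when $R$ and $S$ are regular (Examples 1.1 and 1.2 \cite{C1}). Cutkosky's generalization of the Abhyankar Jung theorem says that blowing up repairs this in characteristic zero.

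\begin{Theorem}[Theorem 1.6 \cite{C1}]\label{ThmMain}
Let $k$ be an algebraically closed field of characteristic zero and $K\rightarrow K^*$ a finite extension of algebraic function fields over $k$. Let $\nu^*$ be a $k$-valuation of $K^*$ of rank one with residue field $k$, and let $\nu=\nu^*|K$. Then every algebraic local ring $R'$ of $K$ dominated by $\nu$ admits a sequence of monoidal transforms $R'\rightarrow R$ along $\nu$ such that $R$ is regular and
\begin{enumerate}
\item[1)] $\gr_{\nu^*}(S)$ is free of rank $e$ as a $\gr_\nu(R)$-module;
\item[2)] there is an action of $\Gamma_{\nu^*}/\Gamma_\nu$ on $\gr_{\nu^*}(S)$ whose ring of invariants is $\gr_\nu(R)$.
\end{enumerate}
\end{Theorem}

The case of dimension two and rational rank one is due to Ghezzi, H\`a and Kashcheyeva \cite{GHK}. We know of two proofs in arbitrary dimension. The one in \cite{C1} combines local monomialization \cite{C0}, its refinements in \cite{CP} and \cite{CG}, and the Abhyankar Jung theorem \cite{Ab}, in order to describe the completion of $S$ as a toric ring. The one in \cite{C2} allows any rank and any residue field. It passes through the splitting and inertia fields, and then proves and applies an extension of the strong monomialization theorem.

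We will see that there is no need to put the extension in monomial form. Theorem \ref{ThmMain} is a consequence of the following elementary statement.

\begin{Theorem}\label{ThmUFD}
Let $k$, $K$, $K^*$ and $\nu^*$ be as in Theorem \ref{ThmMain}. There is a finite subset $F$ of the valuation ring $V_\nu$ such that 1) and 2) hold for every factorial local ring $R$ of $K$ which is dominated by $\nu$ and contains $k$ and $F$.
\end{Theorem}

Both theorems are proven in Section \ref{SecMain}. Resolution of singularities enters only to produce a regular local ring containing $F$. Some input of this kind is unavoidable, since for $K^*=K$ Theorem \ref{ThmMain} is local uniformization.

The idea is to represent each coset of $\Gamma_\nu$ in $\Gamma_{\nu^*}$ by the value of a radical $w=\sqrt[e]{a}$, where $a\in R$ is not divisible by the $e$-th power of a prime. Usually $w\notin K^*$, but its initial form lies in $\gr_{\nu^*}(S)$. If $y\in K^*$ is integral over $R$ and its value is in the same coset, then a suitable trace is an element $r\in R$ such that $y$ and $rw$ have the same initial form.

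Two earlier ideas go into this. The first is to preserve an initial form by multiplying by an approximate idempotent before taking a trace. Cutkosky uses this in Section 3 \cite{C2} to descend from the splitting field, and Lemmas \ref{LemTrace} and \ref{LemRank} are versions of his argument. The second is that unique factorization makes the eigenspaces of a Kummer extension free. This underlies Roberts' theorem on Abelian extensions \cite{R}, and Lemma \ref{LemRad} is a form of it. Our contribution is to combine the two by means of auxiliary radicals, so that no structure theory of $R\rightarrow S$ or of the inertia group is required.

The method extends to higher rank and to residue field extensions.

\begin{Theorem}\label{ThmGen}
Let $K\rightarrow K^*$ be any finite field extension, and let $\nu^*$ be a valuation of $K^*$ of finite rank and residue characteristic zero. There is a finite set $F\subset V_\nu$ such that $\gr_{\nu^*}(S)$ is a free $\gr_\nu(R)$-module of rank $ef$ for every factorial local ring $R$ of $K$ which is dominated by $\nu$ and contains $F$.
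\end{Theorem}

This is proven in Section \ref{SecGen}, which is not needed for Theorem \ref{ThmMain}. It gives a short proof of the main result of \cite{C2} as well.

\section{Notation and Preliminaries}\label{SecNot}

\subsection{Local algebra}
A local ring of $K$ is a local domain with quotient field $K$, not necessarily Noetherian. If $K$ is a function field over $k$, such a ring is algebraic if it is essentially of finite type over $k$. We write $V_\nu$ for the valuation ring of $\nu$ and $m_\nu$ for its maximal ideal. The center of $\nu$ on a subring $A\subset V_\nu$ is $A\cap m_\nu$, and $\nu$ dominates a local ring $R\subset V_\nu$ if its center is the maximal ideal. A monoidal transform of $R$ along $\nu$ is the local ring, at the center of $\nu$, of the blow up of a nonzero prime ideal $P$ with $R/P$ regular.

Regular local rings are factorial \cite{AB}. We use Hironaka's theorems \cite{H} in their standard form: if $X$ is a variety over a field of characteristic zero and $\mathcal I$ is a nonzero ideal sheaf on $X$, then a finite sequence of blow ups of nonsingular proper subvarieties makes $X$ nonsingular and the ideal generated by $\mathcal I$ invertible.

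\begin{Lemma}\label{LemLU}
Let $K$ be a function field over a field $k$ of characteristic zero, $\nu$ a $k$-valuation dominating an algebraic local ring $R'$ of $K$, and $F\subset V_\nu$ a finite set. Then some sequence of monoidal transforms $R'\rightarrow R$ along $\nu$ ends in a regular local ring containing $F$.
\end{Lemma}

\begin{proof}
Realize $R'$ as a local ring of an affine variety, and write each nonzero element of $F$ as a quotient $b/c$ of regular functions. Apply Hironaka's theorems to the product of the ideals $(b,c)$, and take the local rings at the successive centers of $\nu$. The last one, $R$, is regular. Each $(b,c)R$ is invertible, so $b/c\in R$ or $c/b\in R$. In the second case $c/b$ has value zero, so it is a unit of $R$ and again $b/c\in R$.
\end{proof}

\subsection{Valuation theory}
We refer to \cite{EP} for the basic facts. Fix an extension $\omega$ of $\nu^*$ to an algebraic closure $\overline K$ of $K^*$. It has the same rank as $\nu$, and its residue field is algebraic over that of $\nu$. For nonzero $a,b\in\overline K$, write
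$$
a\sim b\quad\mbox{if}\quad \omega(a-b)>\omega(a).
$$
This is an equivalence relation which respects products and quotients. Under the assumptions of Theorem \ref{ThmMain} the residue field of $\omega$ is $k$. Hence, for a field $E$ between $K$ and $\overline K$ and $0\ne z\in\overline K$,
\begin{equation}\label{eqRes}
\omega(z)\in\omega(E^\times)\quad\mbox{implies}\quad z\sim b\mbox{ for some }b\in E^\times.
\end{equation}
Indeed, take $c\in E$ with $\omega(c)=\omega(z)$ and multiply it by the residue of $z/c$.

We also need the approximation theorem (Theorem 2.4.1 \cite{EP}): given pairwise inequivalent rank one valuations $\omega_1,\ldots,\omega_s$ of a field $N$ and $a_1,\ldots,a_s\in N$, there is $t\in N$ with $\omega_i(t-a_i)>0$ for all $i$.

\subsection{Associated graded rings}
For a subring $A$ of $V_\omega$, put
$$
\gr(A)=\bigoplus_{\gamma}\ \{a\in A\mid \omega(a)\ge\gamma\}/\{a\in A\mid\omega(a)>\gamma\}.
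$$
Thus $\gr(R)=\gr_\nu(R)$ and $\gr(S)=\gr_{\nu^*}(S)$. The initial form $\ini(a)$ of $a\ne0$ is its class in degree $\omega(a)$. We have $\ini(ab)=\ini(a)\ini(b)$, and $\ini(a)=\ini(b)$ if and only if $a\sim b$. We regard $\gr(A)$ as the subring of the domain $\gr(V_\omega)$ spanned by the initial forms of the nonzero elements of $A$.

Let $T$ denote the integral closure of $R$ in $K^*$. Then
\begin{equation}\label{eqST}
\gr(S)=\gr(T).
\end{equation}
To see this, write a nonzero element of $S$ as $y/s$ with $y,s\in T$ and $\omega(s)=0$. The center of $\omega$ on $T$ is a maximal ideal, as it lies over the maximal ideal of $R$. So $ss'\sim1$ for some $s'\in T$, and $y/s\sim ys'$.

\section{Traces and the Abhyankar Jung theorem}\label{SecMain}

In this section the assumptions are those of Theorem \ref{ThmMain}. We first define the set $F$.

Let $\gamma_1=0,\gamma_2,\ldots,\gamma_e$ represent the cosets of $\Gamma_\nu$ in $\Gamma_{\nu^*}$. Since $e\gamma_i\in\Gamma_\nu$, there are $\theta_1=1,\theta_2,\ldots,\theta_e\in\overline K$ with
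$$
\theta_i^e\in K\quad\mbox{and}\quad\omega(\theta_i)=\gamma_i.
$$
Let $N\subset\overline K$ be a finite Galois extension of $K$ containing $K^*$ and the $\theta_i$. Let $G=G(N/K)$ be its Galois group, and let
$$
D=\{\sigma\in G\mid \omega\circ\sigma=\omega\mbox{ on }N\}.
$$
The rank one valuations $\omega\circ\sigma$ all restrict to $\nu$, so two of them are equivalent only if they are equal. By the approximation theorem there is $t\in N$ with
$$
t\sim1\quad\mbox{and}\quad\omega(\sigma(t))>0\mbox{ for all }\sigma\in G\setminus D.
$$
All conjugates of $t$ have nonnegative value, so $\prod_{\sigma\in G}(X-\sigma(t))$ lies in $V_\nu[X]$. \emph{We take $F$ to be the set of coefficients of this polynomial.}

Since $\omega$ has rank one, every $z\in N^\times$ satisfies
\begin{equation}\label{eqSmall}
\omega(\sigma(t^mz))>\omega(z)\quad\mbox{for all }\sigma\in G\setminus D\mbox{ and }m\gg0.
\end{equation}

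\begin{Lemma}\label{LemTrace}
Let $E$ be a field between $K$ and $N$, and let $d_E=|D\cap G(N/E)|$. If $z\in N^\times$ and $z\sim b$ for some $b\in E^\times$, then
$$
z\sim d_E^{-1}\Tr_{N/E}(t^mz)\quad\mbox{for }m\gg0.
$$
\end{Lemma}

\begin{proof}
We have $t^mz\sim b$. Each $\sigma\in D\cap G(N/E)$ preserves $\sim$ and fixes $b$, so $\sigma(t^mz)\sim b$. The other terms of the trace have value greater than $\omega(b)$ for $m\gg0$, by (\ref{eqSmall}). Thus $\Tr_{N/E}(t^mz)-d_Eb$ has value greater than $\omega(b)$. Finally $\omega(d_E)=0$, as the residue characteristic is zero.
\end{proof}

\begin{Lemma}\label{LemRad}
Let $R$ be a factorial domain with quotient field $K$, and let $\theta\in N^\times$ satisfy $\theta^e\in K$. Then there is $w\in K^\times\theta$, integral over $R$, such that
$$
\Tr_{N/K}(x/w)\in R\quad\mbox{for every $x\in N$ which is integral over $R$.}
$$
If $\theta=1$ we may take $w=1$.
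\end{Lemma}

\begin{proof}
Choose $w\in K^\times\theta$ so that every prime of $R$ occurs in $w^e$ with exponent between $0$ and $e-1$. Then $w^e\in R$, so $w$ is integral over $R$. Let $r=\Tr_{N/K}(x/w)\in K$. Each $w/\sigma(w)$ is an $e$-th root of unity, so
$$
rw=\sum_{\sigma\in G}\frac{w}{\sigma(w)}\,\sigma(x)
$$
is integral over $R$. As $R$ is normal, $r^ew^e\in R$. A prime with negative exponent in $r$ would have exponent at most $-e+(e-1)<0$ in $r^ew^e$. Hence $r\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUFD}]
Since $F\subset R$, the element $t$ is integral over $R$. Let $w_1=1,w_2,\ldots,w_e$ be obtained from the $\theta_i$ by Lemma \ref{LemRad}, so that $\omega(w_i)\in\gamma_i+\Gamma_\nu$. We claim that, inside $\gr(V_\omega)$,
\begin{equation}\label{eqBasis}
\gr(T)=\bigoplus_{i=1}^e\gr(R)\ini(w_i).
\end{equation}
The sum is direct because the summands have their degrees in different cosets of $\Gamma_\nu$. Each summand is free of rank one because $\gr(V_\omega)$ is a domain.

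Since $\omega(w_i)\in\Gamma_{\nu^*}$, (\ref{eqRes}) and Lemma \ref{LemTrace} with $E=K^*$ give
$$
w_i\sim d_{K^*}^{-1}\Tr_{N/K^*}(t^mw_i)\quad\mbox{for }m\gg0.
$$
The right side lies in $K^*$ and is integral over $R$. Thus $\ini(w_i)\in\gr(T)$.

Conversely, let $0\ne y\in T$, and choose $i$ with $\omega(y/w_i)\in\Gamma_\nu$. Now (\ref{eqRes}) and Lemma \ref{LemTrace} with $E=K$ give
$$
y/w_i\sim r:=d_K^{-1}\Tr_{N/K}(t^my/w_i)\quad\mbox{for }m\gg0,
$$
and $r\in R$ by Lemma \ref{LemRad}. Thus $\ini(y)=\ini(r)\ini(w_i)$. This proves (\ref{eqBasis}), and 1) follows by (\ref{eqST}).

As $k$ is algebraically closed of characteristic zero, we may identify the finite Abelian group $\Gamma_{\nu^*}/\Gamma_\nu$ with its character group ${\rm Hom}(\Gamma_{\nu^*}/\Gamma_\nu,k^\times)$. Let a character $\chi$ act on the degree $\gamma$ part of $\gr(S)$ as multiplication by $\chi(\gamma+\Gamma_\nu)$. This is a faithful action by graded ring automorphisms. Characters separate points, so the invariant ring is the sum of the parts with degree in $\Gamma_\nu$. By (\ref{eqBasis}) this is $\gr(R)\ini(w_1)=\gr(R)$, which proves 2).
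\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemLU} there is a sequence of monoidal transforms $R'\rightarrow R$ along $\nu$ with $R$ regular and $F\subset R$. The ring $R$ is factorial, so Theorem \ref{ThmUFD} applies.
\end{proof}

\section{Higher rank and residue field extensions}\label{SecGen}

We now make only the assumptions of Theorem \ref{ThmGen}. Define $\gamma_i$, $\theta_i$, $N$, $G$ and $D$ as in Section \ref{SecMain}. Let $\kappa\subset\kappa^*\subset\kappa_N$ be the residue fields of $K\subset K^*\subset N$; these are finite extensions. A bar will denote a residue. Let $W$ be the integral closure of $V_\nu$ in $N$. It is stable under $G$, and $V_\omega\cap N$ is its localization at the maximal ideal $W\cap m_\omega$ (Theorem 3.2.13 \cite{EP}). In particular $W$ maps onto $\kappa_N$.

In Section \ref{SecMain}, rank one served only to find an element $t$ as in the next lemma.

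\begin{Lemma}\label{LemRank}
There is $t\in W$ such that $t\sim1$ and (\ref{eqSmall}) holds for every $z\in N^\times$.
\end{Lemma}

\begin{proof}
For $\sigma\in G\setminus D$, the differences $\omega(\sigma(z))-\omega(z)$ with $z\in N^\times$ form a nonzero group $\Delta_\sigma$. The rank is finite, so $\Delta_\sigma$ has a positive element $\delta_\sigma=\omega(\sigma(x))-\omega(x)$ whose multiples are cofinal in $\Delta_\sigma$. Choose $n\ge1$ and $b\in K^\times$ with $\omega(x^n/b)=0$, and write $x^n/b=p_\sigma/q$ with $p_\sigma,q\in W$ of value zero. Then
$$
\omega(\sigma(p_\sigma))=n\delta_\sigma+\omega(\sigma(q))\ge\delta_\sigma.
$$
Put $t=p\prod_{\sigma\notin D}p_\sigma$, with $p\in W$ chosen so that $\overline t=1$. Then $\omega(\sigma(t))\ge\delta_\sigma$ for all $\sigma\notin D$, which gives (\ref{eqSmall}).
\end{proof}

With this $t$, Lemmas \ref{LemTrace} and \ref{LemRad} hold with the same proofs. We will replace (\ref{eqRes}) by the use of dual bases.

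\begin{proof}[Proof of Theorem \ref{ThmGen}]
The group $D$ acts on $\kappa_N$ by $\kappa$-automorphisms. Let $\tau:\kappa_N\rightarrow\kappa_N$ be the $\kappa$-linear map $\sum_{\sigma\in D}\sigma$. By (\ref{eqSmall}), if $z\in N$ has value zero then
\begin{equation}\label{eqTau}
\overline{\Tr_{N/K}(t^mz)}=\tau(\overline z)\quad\mbox{for }m\gg0.
\end{equation}
So $\tau$ takes values in $\kappa$. As $\tau(1)=|D|\ne0$, the bilinear form $(\alpha,\beta)\mapsto\tau(\alpha\beta)$ on $\kappa_N$ is nondegenerate.

Choose $y_i\in K^*$ of value $\gamma_i$, and let $L_i=\kappa^*\cdot\overline{y_i/\theta_i}$. This is a $\kappa$-subspace of $\kappa_N$ of dimension $f$. Choose $u_{ij},v_{ij}\in W$ for $1\le j\le f$ so that $\overline u_{i1},\ldots,\overline u_{if}$ is a basis of $L_i$, and $\tau(\overline v_{ij}\overline u_{il})$ is $1$ if $j=l$ and $0$ otherwise. Let $F$ consist of the coefficients of equations of integral dependence over $V_\nu$ for $t$ and for all the $u_{ij}$ and $v_{ij}$.

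Let $R$ be as in the theorem. Nonzero integers have value zero, so they are units of $R$. Take $w_i\in K^\times\theta_i$ from Lemma \ref{LemRad}. We will show that the $ef$ elements $\ini(u_{ij}w_i)$ are a basis of $\gr(T)=\gr(S)$ over $\gr(R)$.

Each $u_{ij}w_i$ is integral over $R$, and is equivalent under $\sim$ to an element of $K^*$ since $\overline u_{ij}\in L_i$. Lemma \ref{LemTrace} with $E=K^*$ therefore shows that $\ini(u_{ij}w_i)\in\gr(T)$. A nontrivial homogeneous relation among these elements would involve only one index $i$. Dividing it by $\ini(w_i)$ and by a nonzero coefficient would give a nontrivial $\kappa$-linear relation among the $\overline u_{ij}$. So they are linearly independent.

Finally let $0\ne y\in T$. Choose $i$ and $b\in K^\times$ so that $z=y/(bw_i)$ has value zero. Then $\overline z\in L_i$, so $\overline z=\sum_jc_j\overline u_{ij}$ with $c_j=\tau(\overline v_{ij}\overline z)$. For $m\gg0$, put
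$$
r_j=\Tr_{N/K}(t^mv_{ij}y/w_i).
$$
By Lemma \ref{LemRad} we have $r_j\in R$, and by (\ref{eqTau}) the residue of $r_j/b$ is $c_j$. Hence
$$
\ini(y)=\sum_{c_j\ne0}\ini(r_j)\ini(u_{ij}w_i),
$$
as required.
\end{proof}

A $k$-valuation of an algebraic function field over $k$ has finite rank. Thus Theorem \ref{ThmGen} and Lemma \ref{LemLU} show that for any ground field $k$ of characteristic zero and any $k$-valuation, $\gr_{\nu^*}(S)$ is free of rank $ef$ over $\gr_\nu(R)$ for a regular $R$ obtained by monoidal transforms along $\nu$. This recovers Theorem 1.5 \cite{C2}.

\end{document}
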